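\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\RR{\mathbb R}
\newcommand\FF{\mathbb F}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cS{\mathcal S}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\title[The number of skew-linear and algebraic matroids]{Hypersimplex splits and the number of skew-linear and algebraic matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

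\begin{document}

\begin{abstract}
We prove that a sparse paving matroid is representable over a division ring as soon as the hypersimplex splits which define it are compatible with a fixed margin.
Hence $2^{2^n/n^{\Theta(1)}}$ matroids on $n$ elements are representable over division rings, whereas fields account for only $2^{O(n^3)}$.
We also show that there are doubly exponentially many algebraic matroids in each positive characteristic, and we disprove a conjecture of Nelson and van der Pol on the number of Ingleton matroids.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
This paper asks how many matroids are representable in a wider sense than over a field.
Throughout we write $N=\binom{n}{\lfloor n/2\rfloor}$, and logarithms have base two.
The logarithm of the number of all matroids on $[n]=\{1,\dots,n\}$ is at least $N/n$ \cite{Knuth,GS} and at most $(2+o(1))N/n$ \cite{BPP}.
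In contrast, Nelson \cite{Nelson} showed that for $n\geq 12$ at most $2^{n^3/4}$ of them are representable over a field.
His proof counts zero patterns of polynomials.
It does not apply to two classical larger classes: the \emph{skew-linear} matroids, which are those representable over a division ring, and the \emph{algebraic} matroids.
Many examples without a representation over a field are known in both; see \cite{Lindstrom,EH,BCD,KPY}.
As far as we know, however, it has been open whether either class has more than $2^{n^{O(1)}}$ members.
We show that both grow doubly exponentially.

The closest earlier result concerns Ingleton's inequality, a necessary condition for being skew-linear \cite{Ingleton}.
Nelson and van der Pol \cite{NP} proved that the logarithm of the number of matroids which satisfy it is $\Omega(N\log n/n^2)$.
They conjectured that it equals $(c+o(1))N\log n/n^2$ for a constant $c$.
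We show that this is false, and that the true order is $N/n$ (Theorem~\ref{thm:ingleton}).

Our starting point is an idea of Joswig and Schr\"oter \cite{JS}.
They obtain matroids by cutting a hypersimplex along pairwise compatible splits, and they express compatibility by the inequality
\begin{equation}\label{eq:compatible}
  \#(F\cap G)+d \ \leq \ \rk(F)+\rk(G)
\end{equation}
for the corresponding flats, where $d$ is the rank \cite[Proposition~14]{JS}.
Each subset of a compatible system is compatible again, so one system of exponential size yields doubly exponentially many matroids.
By Nelson's theorem hardly any of these can be represented over a field.
Our main result says that the picture changes over division rings if \eqref{eq:compatible} holds with room to spare.
For splits which cut off single vertices, a margin of three already guarantees a representation (Theorem~\ref{thm:skew}).
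It follows that the iterated logarithm of the number of skew-linear matroids is $n-\Theta(\log n)$, just as for all matroids (Corollary~\ref{cor:count}).
The proof turns the margin into a statement about subspaces of a graded vector space, which then feeds into Cohn's theory of free fields \cite{Cohn95}.

The division rings obtained in this way say nothing about algebraic matroids.
For those we use a smaller compatible system, whose splits can be switched on and off inside the division ring generated by a finite field and the Frobenius map.
This gives $2^{2^{(1/4-o(1))n}}$ matroids which are algebraic over $\FF_p$, for every prime $p$ (Theorem~\ref{thm:algebraic}).
In particular, almost no algebraic matroid is representable over a field.
So the iterated logarithm of the number of algebraic matroids has order $n$.
We do not determine the constant, which lies between $1/4$ and $1$.

\section{Vertex splits and Ingleton's inequality}
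\noindent
We refer to Oxley \cite{Oxley} for matroid terminology.
We assume $2\leq d\leq n-2$, since all matroids of other ranks are representable over $\RR$.
The \emph{hypersimplex} $\Delta(d,n)$ is the convex hull of the characteristic vectors of the $d$-subsets of $[n]$.
For such a subset $X$ the hyperplane $\sum_{i\in X}x_i=d-1$ separates one vertex from the rest of $\Delta(d,n)$.
This is the \emph{vertex split} at $X$, and it corresponds to making $X$ a flat of rank $d-1$.
For two vertex splits, \eqref{eq:compatible} reads $\#(X-Y)\geq 2$.

\begin{definition}
  A family $\cS$ of $d$-subsets of $[n]$ is \emph{$\delta$-separated} if $\#(X-Y)\geq\delta$ for all distinct $X,Y\in\cS$.
\end{definition}

This means that \eqref{eq:compatible} holds with margin $\delta-2$.
If $\cS$ is $2$-separated, then the $d$-sets outside $\cS$ are the bases of a matroid $M(\cS)$ whose circuit-hyperplanes are the members of $\cS$.
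These are the \emph{sparse paving} matroids; see \cite{Knuth} and \cite[Theorem~26]{JS}.
Large separated families are due to Graham and Sloane.
For a subset $X$ of a field, $e_j(X)$ denotes the $j$-th elementary symmetric function of its elements.

\begin{lemma}[\cite{GS}]\label{lem:GS}
  For each prime $q\geq n$ there is a $\delta$-separated family of size at least $\binom nd/q^{\delta-1}$.
\end{lemma}
\begin{proof}
  Embed $[n]$ in $\FF_q$ and color $X$ by $(e_1(X),\dots,e_{\delta-1}(X))$.
  If $X$ and $Y$ have the same color, then the products of $1+xz$ over $X-Y$ and over $Y-X$ agree modulo $z^\delta$.
  For $\#(X-Y)<\delta$ this forces $X-Y=Y-X$, that is, $X=Y$.
  Take a largest color class.
\end{proof}

A matroid is \emph{Ingleton} if any four subsets $A,B,C,D$ of its ground set satisfy
\begin{multline*}
  \rk(A\cup B)+\rk(A\cup C)+\rk(A\cup D)+\rk(B\cup C)+\rk(B\cup D)\\
  \geq \ \rk(A)+\rk(B)+\rk(A\cup B\cup C)+\rk(A\cup B\cup D)+\rk(C\cup D) \enspace .
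\end{multline*}

\begin{proposition}[{\cite[Corollary~3.2]{NP}}]\label{prop:NP}
  The matroid $M(\cS)$ fails to be Ingleton if and only if there are pairwise disjoint sets $K,P_1,\dots,P_4$ with $\#K=d-4$ and $\#P_i=2$ such that exactly five of the six sets $K\cup P_i\cup P_j$ with $i\neq j$ lie in $\cS$.
\end{proposition}

The classical compatible systems are the level sets of $e_1$.
Using $e_2$ instead avoids the configuration above.

\begin{lemma}\label{lem:e2}
  Let the ground set be a subset of $\FF_q$, and let $c\in\FF_q$.
  Let $\cC_c$ be the family of $d$-sets $X$ with $e_2(X)=c$ and $e_1(X)\notin X$.
  Then $\cC_c$ is $2$-separated, and $M(\cS)$ is Ingleton for every $\cS\subseteq\cC_c$.
\end{lemma}
\begin{proof}
  Suppose that $Z+a$ and $Z+b$ are distinct members of $\cC_c$.
  From $e_2(Z+a)=e_2(Z)+a\,e_1(Z)$ we get $e_1(Z)=0$.
  Then $e_1(Z+a)=a$ lies in $Z+a$, which is excluded.

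  Now suppose that $\cC_c$ contains five sets as in Proposition~\ref{prop:NP}.
  After renumbering it contains $K\cup P_i\cup P_j$ for all $i\in\{1,2\}$ and $j\in\{3,4\}$.
  With $s_i=e_1(P_i)$ this says
  \[
    c \ = \ e_2(K)+e_1(K)(s_i+s_j)+e_2(P_i)+e_2(P_j)+s_is_j \enspace .
  \]
  The alternating sum of these four equations is $(s_1-s_2)(s_3-s_4)=0$.
  By symmetry assume $s_1=s_2$.
  Then the equations give $e_2(P_1)=e_2(P_2)$.
  A pair is determined by its sum and product, so $P_1=P_2$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:ingleton}
  The number $i(n)$ of Ingleton matroids on $[n]$ satisfies
  \[
    \bigl(\tfrac12-o(1)\bigr)\frac Nn \ \leq \ \log i(n) \ \leq \ (2+o(1))\frac Nn \enspace .
  \]
\end{theorem}
\begin{proof}
  The upper bound holds for all matroids \cite{BPP}.
  Let $d=\lfloor n/2\rfloor$, and let $q=(1+o(1))n$ be the least prime with $q\geq n$.
  Averaging over the $q$ translates of $[n]$ in $\FF_q$, we find one in which at most $\binom n{d-1}/q$ sets of size $d-1$ have sum zero.
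  Use it as the ground set.
  Each $d$-set $X$ with $e_1(X)\in X$ contains one of these sets, so there are at most $(n-d+1)\binom n{d-1}/q=dN/q$ such $X$.
  Hence $\#\cC_c\geq(1-d/q)N/q$ for some $c$, and Lemma~\ref{lem:e2} applies to all subsets of $\cC_c$.
\end{proof}

\section{Separated splits and division rings}\label{sec:skew}
\noindent
In this section we construct a representation of $M(\cS)$ for every $5$-separated family $\cS$.
We first translate separation into linear algebra.

Let $V=\bigoplus_Y V_Y$ be a finite-dimensional real vector space, graded by a family of $d$-subsets of $[n]$.
A subspace is \emph{graded} if it is the sum of its intersections with the $V_Y$.
For $x\in[n]$ put $V^x=\bigoplus_{Y\ni x}V_Y$.
The \emph{defect} of a subspace and the \emph{distance} of two subspaces are
\[
  \df(U) = d\dim U-\sum_{x=1}^n\dim(U\cap V^x) \,, \qquad \dist(U,G) = \dim U+\dim G-2\dim(U\cap G) \enspace .
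\]
Graded subspaces have defect zero.
We will show that a subspace of small defect is close to a graded one.
For this we need the following result of Bennett, Carbery, Christ and Tao; in their terms, a simple Brascamp--Lieb datum is equivalent to a geometric one.

\begin{proposition}[\cite{BCCT}]\label{prop:BL}
  Let $B_Y:U\to W_Y$ be finitely many surjective linear maps of finite-dimensional real vector spaces, and let $\mu>0$.
  Assume that $\dim U=\mu\sum_Y\dim W_Y$, and that $\dim U'<\mu\sum_Y\dim B_YU'$ for each subspace $0\neq U'\subsetneq U$.
  Then there are inner products on $U$ and the $W_Y$ such that $B_YB_Y^*=I$ for all $Y$ and $\mu\sum_YB_Y^*B_Y=I$.
\end{proposition}

The next proof uses a filtration of Harder--Nar\-a\-simhan type.
Its last step, scaling followed by a second moment estimate, is borrowed from the rank bounds for design matrices in \cite{BDWY,DGOS}.

\begin{lemma}\label{lem:round}
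  Suppose that $V$ is graded by a $\delta$-separated family, where $\delta\geq1$.
  Then for each subspace $U$ there is a graded subspace $G$ with
  \[
    \df(U) \ \geq \ \tfrac\delta2\dist(U,G) \enspace .
  \]
\end{lemma}
\begin{proof}
  We construct graded subspaces $0=G_0\subsetneq G_1\subsetneq\dots\subsetneq G_k=V$.
  Write $W_j=G_j/G_{j-1}$, let $U_j$ be the image of $U\cap G_j$ in $W_j$, and put $\mu_j=\dim U_j/\dim W_j$.
  Given $G_{j-1}$, choose $G_j$ such that $\mu_j$ is maximal and, subject to this, $\dim G_j$ is minimal.
  Then $\mu_j\geq\mu_{j+1}$, as otherwise $G_{j+1}$ would have been a better choice than $G_j$.
  Moreover,
  \begin{equation}\label{eq:stable}
    \dim(U_j\cap W') \ < \ \mu_j\dim W' \qquad\text{for all graded } 0\neq W'\subsetneq W_j \enspace .
  \end{equation}
  Let $G$ be the largest $G_j$ with $\mu_j\geq1/2$, or zero if there is none.
  Then
  \[
    \dist(U,G) \ = \ \sum_j\min(\mu_j,1-\mu_j)\dim W_j \ \leq \ 2\sum_j\mu_j(1-\mu_j)\dim W_j \enspace .
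  \]
  The image of $U\cap V^x\cap G_j$ in $W_j$ lies in $U_j\cap W_j^x$.
  Hence $\df(U)\geq\sum_j\df(U_j)$, and it remains to prove $\df(U_j)\geq\delta\mu_j(1-\mu_j)\dim W_j$.

  We drop the index $j$.
  The claim is trivial for $\mu\in\{0,1\}$, so assume $0<\mu<1$.
  Let $B:U\to W$ be the inclusion, with components $B_Y:U\to W_Y$.
  Applying \eqref{eq:stable} to $W'=\bigoplus_YB_YU$ shows that these are surjective.
  For $0\neq U'\subsetneq U$ the space $W'=\bigoplus_YB_YU'$ satisfies $\dim U'<\mu\dim W'$; this is clear if $W'=W$, and otherwise it follows from \eqref{eq:stable}.
  Take the inner products from Proposition~\ref{prop:BL}, and make the $W_Y$ mutually orthogonal.
  Then $\Pi=\mu BB^*$ is the orthogonal projection of $W$ onto $U$, and its diagonal blocks are $\Pi_{YY}=\mu I$.

  The compression of $\Pi$ to $W^x$ fixes $U\cap W^x$ pointwise.
  In the Frobenius norm this gives $\dim(U\cap W^x)\leq\sum_{Y,Y'\ni x}\|\Pi_{YY'}\|^2$, while $\dim U=\|\Pi\|^2$.
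  Summing over $x$ we obtain
  \[
    \df(U) \ \geq \ \sum_{Y,Y'}\#(Y-Y')\,\|\Pi_{YY'}\|^2 \ \geq \ \delta\Bigl(\|\Pi\|^2-\sum_Y\|\Pi_{YY}\|^2\Bigr) \ = \ \delta(\mu-\mu^2)\dim W \enspace . \qedhere
  \]
\end{proof}

Next we collect what we need about division rings.
In this section all of them contain $\RR$ in their center, and columns form right vector spaces.
The \emph{free field} on a set of noncommuting variables $z_1,\dots,z_m$ is the universal division ring of fractions of $\RR\langle z_1,\dots,z_m\rangle$.
A \emph{linear matrix} is a matrix $A=A_0+\sum_i A_iz_i$ with real coefficient matrices $A_i$.
The following facts are standard; a general reference is \cite{Cohn95}.

\begin{enumerate}
\item[(F1)] A square matrix over $\RR\langle z_1,\dots,z_m\rangle$ is invertible over the free field if and only if it becomes invertible when suitable real square matrices of a common size are substituted for the variables \cite{Amitsur,Cohn95}.
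\item[(F2)] If a linear matrix $A$, square or not, has a non-zero kernel over the free field, then there is a real subspace $\Sigma$ with $\dim\sum_{i\geq0}A_i\Sigma<\dim\Sigma$ \cite[Theorem~1]{FR}.
\item[(F3)] Each element of the free field equals $\beta A^{-1}\alpha$ for an invertible linear matrix $A$, a real row $\beta$ and a real column $\alpha$.
If substituting elements of a division ring $D$ for the variables keeps all invertible linear matrices invertible, then the substitution extends to an embedding of the free field into $D$ \cite{Cohn95,CR}.
\item[(F4)] Let $D_1$ and $D_2$ be division rings with a common division subring $E$.
Their ring coproduct over $E$ contains $D_1$ and $D_2$, and it embeds into a division ring.
Let $P_k$ be its additive subgroup generated by the products of at most $k$ elements of $D_1\cup D_2$.
For $k\geq 2$ the quotient $P_k/P_{k-1}$ is the direct sum of the two tensor products over $E$ with $k$ factors alternating between $D_1/E$ and $D_2/E$ \cite{Cohn60,Cohn71}.
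\end{enumerate}
Note that no variable lies in the division subalgebra generated by the others, since $z_i\mapsto z_i+1$ defines an automorphism which fixes that subalgebra.

Let $\cF$ be the free field on the entries of a $(d{+}2){\times}n$-matrix $R$.
For a $d$-set $Y$ let $R_Y$ consist of the columns in $Y$.
Let $R''_Y$ consist of the third and fourth rows of $R_Y$, and let $R'_Y$ consist of the other $d$ rows.
The matrix $R'_Y$ is invertible by (F1).
The first two columns of $R''_Y(R'_Y)^{-1}$ form the \emph{transfer matrix} $T_Y\in\cF^{2\times2}$.
Over any division ring containing $\cF$ we have
\begin{equation}\label{eq:transfer}
  (r_1,r_2,r_3,r_4,0,\dots,0)^\top \text{ is in the column span of } R_Y
  \quad\iff\quad \binom{r_3}{r_4}=T_Y\binom{r_1}{r_2} \enspace .
\end{equation}
For comparison, let $t_Y$ be a $2{\times}2$-matrix of new variables, one matrix for each $Y$.
The following lemma says that the transfer matrices of a separated family behave like the $t_Y$.

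\begin{lemma}\label{lem:invertible}
  Let $\cS$ be $5$-separated, and let $X\notin\cS$ be a $d$-set.
  Let $A(t)$ be an invertible linear matrix in the entries of the $t_Y$ with $Y\in\cS$ and the variable $(t_X)_{12}$.
  Assume that the latter occurs in at most one entry.
  Then $A(T)$ is invertible over $\cF$.
\end{lemma}
\begin{proof}
  Let $A$ have size $\ell$, and let $O$ index the occurrences of variables in $A$.
  With the unit vectors $\varepsilon_i$ and real coefficients $c_o$ we can write
  \[
    A(t) \ = \ A_0+\sum_{o\in O}c_o\,(t_{Y(o)})_{a(o)b(o)}\ \varepsilon_{i(o)}\varepsilon_{j(o)}^\top \enspace .
  \]
  We grade $V=\RR^O$ by the sets $Y(o)$, so that $\dim V_X\leq1$.
  Let $H$ be the real space of all $(w,r_1,\dots,r_4)\in\RR^\ell\oplus V^4$ with
  \[
    r_{b(o)}(o)=w_{j(o)} \ \text{ and } \ r_{3-b(o)}(o)=0 \ \text{ for all } o \,, \qquad
    A_0w+\sum_oc_o\,r_{2+a(o)}(o)\,\varepsilon_{i(o)}=0 \enspace .
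  \]
  For any $2{\times}2$-matrices $\theta_Y$ over a division ring $D$ consider the equations
  \begin{equation}\label{eq:system}
    \binom{r_3(o)}{r_4(o)} \ = \ \theta_{Y(o)}\binom{r_1(o)}{r_2(o)} \qquad\text{for all } o\in O \enspace .
  \end{equation}
  The projection to $w$ identifies their solutions in $H\otimes D$ with the kernel of $A(\theta)$.
  For $\theta=t$ there is no non-zero solution.
  In particular, no non-zero vector of $H$ has $r_1=\dots=r_4=0$, and we regard $H$ as a subspace of $V^4$.
  For a subspace $U\subseteq V$ put
  \[
    \Psi(U) \ = \ \dim(H\cap U^4)-2\dim U \enspace .
  \]
  We claim that
  \begin{equation}\label{eq:claim}
    \Psi(U) \ \leq \ \df(U) \qquad\text{for all } U \enspace .
  \end{equation}

  First let $G$ be graded, and let $D$ be the free field on the entries of the $t_Y$.
  For $\theta=t$ the difference of the two sides of \eqref{eq:system} maps $(H\cap G^4)\otimes D$ injectively into $G^2\otimes D$.
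  Hence $\Psi(G)\leq0$.
  The family $\cS\cup\{X\}$ is $1$-separated.
  By Lemma~\ref{lem:round} all defects are non-negative, and a subspace of defect zero is graded.
  So we may assume $\df(U)>0$.

  Let $U_0$ be the intersection of $U$ with $\bigoplus_{Y\in\cS}V_Y$.
  We have
  \[
    \df(U_0)\leq\df(U) \qquad\text{and}\qquad \Psi(U)\leq\Psi(U_0)+1 \enspace .
  \]
  Indeed, suppose $U_0\neq U$.
  Then $U_0$ has codimension one in $U$, and there is a unique $o$ with $Y(o)=X$.
  Passing from $U_0$ to $U$ raises the dimension of the intersection with $V^x$ by at most one for $x\in X$, and not at all otherwise.
  This is the first inequality.
  Further, $H\cap U_0^4$ is cut out of $H\cap U^4$ by the four conditions $r_i(o)=0$, one of which holds on all of $H$.
  This is the second.

  Lemma~\ref{lem:round} with $\delta=5$ gives a graded $G$ with $\dist(U_0,G)\leq\frac25\df(U_0)$.
  Enlarging a subspace by one dimension changes $\Psi$ by at most two in either direction.
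  Going from $U_0$ to $G$ through $U_0\cap G$ we get
  \[
    \Psi(U) \ \leq \ 1+\Psi(G)+2\dist(U_0,G) \ \leq \ 1+\tfrac45\df(U) \ < \ 1+\df(U) \enspace .
  \]
  As $\Psi(U)$ and $\df(U)$ are integers, this proves \eqref{eq:claim}.

  Now suppose that $A(T)$ is singular.
  Then \eqref{eq:system} has a non-zero solution in $H\otimes\cF$ for $\theta=T$.
  By \eqref{eq:transfer}, applied to each $o$, the map
  \[
    \Bigl(H\oplus\bigoplus_{x=1}^nV^x\Bigr)\otimes\cF \ \to \ V^{d+2}\otimes\cF \,, \qquad
    (r,p) \ \mapsto \ \Bigl(\sum_xR_{ix}\,p_x-r_i\Bigr)_{i=1,\dots,d+2}
  \]
  has a non-zero kernel; here $r_i=0$ for $i\geq5$.
  This map is a linear matrix in the variables $R_{ix}$.
  Take $\Sigma$ as in (F2), and let $\Sigma'$ be the sum of its images under the coefficient matrices.
  Let $U\subseteq V$ be spanned by all components $p_x$ of the vectors in $\Sigma$.
  The coefficients of the variables show that $\Sigma'$ contains $U^{d+2}$.
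  The constant term induces a map $\Sigma\to\Sigma'/U^{d+2}$ whose kernel lies in $(H\cap U^4)\oplus\bigoplus_x(U\cap V^x)$.
  Therefore
  \[
    0 \ < \ \dim\Sigma-\dim\Sigma' \ \leq \ \dim(H\cap U^4)+\sum_x\dim(U\cap V^x)-(d+2)\dim U \ = \ \Psi(U)-\df(U) \enspace ,
  \]
  which contradicts \eqref{eq:claim}.
\end{proof}

From now on $\cE$ is the free field on the entries of the $t_Y$ with $Y\in\cS$.

\begin{proposition}\label{prop:free}
  If $\cS$ is $5$-separated, then $t_Y\mapsto T_Y$ defines an embedding of $\cE$ into $\cF$.
  For each $d$-set $X\notin\cS$ the entry $(T_X)_{12}$ lies outside the image.
\end{proposition}
\begin{proof}
  The embedding exists by Lemma~\ref{lem:invertible} and (F3).
  Suppose that $(T_X)_{12}$ is the image of $\beta A^{-1}\alpha\in\cE$.
  The linear matrix
  \[
    \begin{pmatrix}A&\alpha\\ \beta&(t_X)_{12}\end{pmatrix}
  \]
  is invertible, since its Schur complement $(t_X)_{12}-\beta A^{-1}\alpha$ is not zero.
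  That complement vanishes after substituting the transfer matrices, contrary to Lemma~\ref{lem:invertible}.
\end{proof}

Any number of generic $2{\times}2$-matrices acquire a common eigenvector in a suitable extension.

\begin{lemma}\label{lem:eigenvector}
  There are a division ring $\cE'\supseteq\cE$ and an element $y\in\cE'-\cE$ such that each $\theta=t_Y$ with $Y\in\cS$ satisfies
  \begin{equation}\label{eq:riccati}
    \theta_{21}+\theta_{22}\,y \ = \ y\,(\theta_{11}+\theta_{12}\,y) \enspace .
  \end{equation}
\end{lemma}
\begin{proof}
  We add one further matrix of variables $t_*$ to the $t_Y$.
  Let $\cE'$ be the free field on $y$ and the entries in positions $11$, $12$ and $22$ of all these matrices.
  For the entries in position $21$ we substitute the elements of $\cE'$ prescribed by \eqref{eq:riccati}.
  We check that this substitution satisfies the condition in (F3).

  Let $A(t)$ be an invertible linear matrix.
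  By (F1) it is invertible at some tuple of real $k{\times}k$-matrices.
  Replace each member of the tuple by the direct sum of two copies.
  Then $A$ stays invertible, and the $t_Y$ and $t_*$ become $4k{\times}4k$-matrices with a common invariant subspace $L$ of dimension $2k$.
  Conjugate them all by one matrix $g$ close to the identity, and take their $2k{\times}2k$-blocks as the new values of the variables.
  By continuity $A$ is still invertible.
  For generic $g$ the invariant subspace $gL$ is the graph of a $2k{\times}2k$-matrix $y$, and its invariance is the equation \eqref{eq:riccati}.
  By (F1) the substituted matrix is invertible over $\cE'$.

  Thus the free field on all entries of the $t_Y$ and $t_*$ embeds into $\cE'$, and so does $\cE$.
  If $y$ were in $\cE$, then \eqref{eq:riccati} would express $(t_*)_{21}$ through the other variables, which is impossible.
\end{proof}

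\begin{theorem}\label{thm:skew}
  Let $M$ be a sparse paving matroid of rank $d$ in which any two circuit-hyperplanes share at most $d-5$ elements.
  Then $M$ is representable over a division ring of characteristic zero.
\end{theorem}
\begin{proof}
  Write $M=M(\cS)$, and view $\cE$ as a subring of $\cF$ by Proposition~\ref{prop:free}.
  Take $\cE'$ and $y$ from Lemma~\ref{lem:eigenvector}.
  By (F4) there is a division ring $D$ which contains the coproduct of $\cF$ and $\cE'$ over $\cE$.
  Consider the two-dimensional subspace
  \[
    L \ = \ \bigl\{(\lambda,\,y\lambda,\,\nu,\,y\nu,\,0,\dots,0)^\top \ \big|\ \lambda,\nu\in D\bigr\}
  \]
  of $D^{d+2}$.
  We show that the images of the columns of $R$ in the $d$-dimensional space $D^{d+2}/L$ represent $M$.

  For a $d$-set $X$ the columns of $R_X$ are independent.
  So their images are dependent if and only if their span meets $L$ non-trivially.
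  By \eqref{eq:transfer} this happens if and only if $\theta=T_X$ satisfies \eqref{eq:riccati}.
  For $X\in\cS$ it does.
  For $X\notin\cS$ we have $\theta_{12}\in\cF-\cE$ and $y\in\cE'-\cE$.
  A tensor product of non-zero vectors over a division ring is non-zero, so $y\,\theta_{12}\,y\notin P_2$ by (F4).
  The other three terms of \eqref{eq:riccati} lie in $P_2$, and hence the equation fails.
\end{proof}

\begin{example}\label{ex:vamos}
  Let $P_1,\dots,P_4$ be disjoint pairs, and let $\cS$ consist of five of the six sets $P_i\cup P_j$.
  This family is $2$-separated, and $M(\cS)$ is the V\'amos matroid.
  It is not Ingleton and hence not skew-linear.
  So compatibility without a margin does not suffice.
\end{example}

\begin{corollary}\label{cor:count}
  The number $s(n)$ of skew-linear matroids on $[n]$ satisfies
  \[
    n-\tfrac92\log n-O(1) \ \leq \ \log\log s(n) \ \leq \ n-\tfrac32\log n+O(1) \enspace .
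  \]
\end{corollary}
\begin{proof}
  For $d=\lfloor n/2\rfloor$ Lemma~\ref{lem:GS} gives a $5$-separated family with at least $(1-o(1))N/n^4$ members.
  Theorem~\ref{thm:skew} applies to each of its subsets.
  The upper bound is from \cite{BPP}, and $N=\Theta(2^n/\sqrt n)$.
\end{proof}

By \cite[Theorem~35]{JS} the corank vector $X\mapsto d-\rk(X)$ of a matroid lifts to the Puiseux series over an algebraically closed field exactly if the matroid is representable over that field.
The perturbation used there carries over to our setting.

\begin{corollary}
  Let $\cS$ be $5$-separated.
  Then the corank vector of $M(\cS)$ is the vector of valuations of the maximal Dieudonn\'e minors of a $d{\times}n$-matrix over a valued division ring.
\end{corollary}
\begin{proof}
  Let $B$ represent $M(\cS)$ over $D$.
  Take a matrix $C$ of central indeterminates and one more central indeterminate $\tau$.
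  Consider $B+\tau C$ with the $\tau$-adic valuation.
  The minor of a basis has valuation zero.
  For $X\in\cS$ there are invertible matrices $P,Q$ over $D$ with $PB_XQ=\operatorname{diag}(1,\dots,1,0)$.
  The last diagonal entry of $PC_XQ$ is a non-zero linear form in the entries of $C$.
  So this minor has valuation one.
\end{proof}

\section{Algebraic matroids}
\noindent
A matroid is \emph{algebraic} over a field $K$ if it describes the algebraic independence over $K$ of a finite family of elements in an extension field.
We fix a prime $p$.
For $K=\FF_{p^k}$ let $K\{\phi\}$ be the twisted polynomial ring with $\phi a=a^p\phi$ for $a\in K$.
It is an Ore domain.
Its division ring of fractions $K(\phi)$ has the center $Z=\FF_p(\phi^k)$ and dimension $k^2$ over $Z$.
The following is well known \cite{Lindstrom,EH,BCD}, and we include the short argument.

\begin{lemma}\label{lem:frobenius}
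  The matroid of a finite family of vectors in the left vector space $K(\phi)^d$ is algebraic over $\FF_p$.
\end{lemma}
\begin{proof}
  After scaling, the vectors lie in $K\{\phi\}^d$.
  Let $\phi$ act on the rational function field $K(z_1,\dots,z_d)$ as the $p$-th power map, and assign $\sum_ia_i(z_i)$ to the vector $(a_1,\dots,a_d)$.
  A linear dependence, with denominators cleared, is a non-zero polynomial relation among the assigned elements.
  Conversely, extend an independent set to a basis by unit vectors.
  For each $i$ some non-zero multiple of the $i$-th unit vector is a $K\{\phi\}$-linear combination of this basis.
  Hence each $z_i$ is algebraic over the field generated by the $d$ assigned elements, and these are algebraically independent.
  Finally, algebraic independence over $K$ and over $\FF_p$ agree.
\end{proof}

If $k$ is a product of $\ell$ distinct primes, then Brauer's primary decomposition writes $K(\phi)$ as a tensor product over $Z$ of $\ell$ noncommutative central division algebras \cite[Section~4.5]{GilleSzamuely}.
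So we have as many tensor factors as we like.
We use them to build an element which moves along the factors at a fixed speed under repeated conjugation.
The construction imitates the light cone of a brickwork quantum circuit, and the use of a commutator as a logical gate goes back at least to \cite{Barrington}.

\begin{lemma}\label{lem:delay}
  Let $h\geq1$, and let $D=E_0\otimes\dots\otimes E_{2h}$ be a finite-dimensional central division algebra over $Z$ with $E_j\neq Z$ for all $j$.
  Then there are units $\sigma,u,v$ of $D$ such that $\sigma^su\sigma^{-s}$ commutes with $v$ for $0\leq s<h$, but not for $s=h$.
\end{lemma}
\begin{proof}
  Put $D_j=E_0\otimes\dots\otimes E_j$ and $D_{-1}=Z$.
  We will choose units $a_j\in E_{j-1}\otimes E_j$ for $1\leq j\leq 2h$.
  Those with indices of equal parity commute.
  Let $\alpha$ and $\beta$ be the products of the $a_j$ with odd and even indices, respectively, and put $\sigma=\beta\alpha$.
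  Pick $u=u_0\in E_0-Z$.
  Let $u_j$ be the conjugate of $u_{j-1}$ by $\alpha$ if $j$ is odd, and by $\beta$ if $j$ is even.
  We arrange inductively that $u_j$ depends only on $a_1,\dots,a_j$ and lies in $D_j-D_{j-1}$.

  Consider the factors $a_i$ which act in step $j$.
  Those with $i\geq j+2$ centralize $D_j$.
  Those with $i\leq j-2$ lie in $D_{j-2}$, so they turn $u_{j-1}$ into some $u'\in D_{j-1}-D_{j-2}$.
  Thus $u_j=a_ju'a_j^{-1}$.
  Write $u'=\sum_lb_l\otimes c_l$ with a $Z$-basis $(b_l)$ of $D_{j-2}$ and $c_l\in E_{j-1}$.
  Some $c_l$ is not in $Z$.
  By the Cartan--Brauer--Hua theorem \cite[(13.17)]{Lam} the conjugates of a non-central element of a division ring generate that division ring.
  Hence we can choose $a_j$ with $a_jc_la_j^{-1}\notin E_{j-1}$.
  Then $u_j=\sum_lb_l\otimes a_jc_la_j^{-1}$ lies in $D_j-D_{j-1}$.

  We have $\sigma^su\sigma^{-s}=u_{2s}$, and the centralizer of $E_{2h}$ is $D_{2h-1}$.
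  So some $v\in E_{2h}$ fails to commute with $u_{2h}$, and this $v$ commutes with all earlier $u_j$.
\end{proof}

\begin{lemma}\label{lem:switch}
  Let $1\leq h\leq m$, and let $\cS$ be any family of $h$-subsets of $[m]$.
  For a suitable $k$ there are units $u,v$ and distinct commuting units $g_1,\dots,g_m$ of $K(\phi)$ with the following property.
  For an $h$-set $X$ and $g_X=\prod_{x\in X}g_x$, the element $g_Xug_X^{-1}$ commutes with $v$ if and only if $X\in\cS$.
\end{lemma}
\begin{proof}
  Let $k$ be a product of $(2h+1)\binom mh$ distinct primes.
  Reserve $2h+1$ tensor factors for each $h$-set $Y$, and take $\sigma_Y,u_Y,v_Y$ in their product as in Lemma~\ref{lem:delay}.
  With $Y$ ranging over the $h$-sets outside $\cS$ put
  \[
    u=\prod_Yu_Y \,, \qquad v=\prod_Yv_Y \,, \qquad g_x=\zeta_x\prod_{Y\ni x}\sigma_Y \enspace ,
  \]
  where the non-zero scalars $\zeta_x$ in the infinite field $Z$ make the $g_x$ distinct.
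  The multiplicative commutator of $g_Xug_X^{-1}$ and $v$ is the product, over all $Y\notin\cS$, of the commutators of $\sigma_Y^su_Y\sigma_Y^{-s}$ and $v_Y$, where $s=\#(X\cap Y)$.
  Such a factor differs from $1$ exactly if $Y=X$.
\end{proof}

We now work on the ground set $[m]\times[4]$ in rank $4h$.
The sets $X\times[4]$, for $X$ an $h$-subset of $[m]$, form a $4$-separated family.
So their vertex splits are compatible.
The next result says that these vertices can be removed independently within the class of algebraic matroids.

\begin{proposition}\label{prop:pattern}
  For each family $\cS$ of $h$-subsets of $[m]$ there is a matroid on $[m]\times[4]$, algebraic over $\FF_p$, in which $X\times[4]$ with $\#X=h$ is dependent if and only if $X\in\cS$.
\end{proposition}
\begin{proof}
  Take $D=K(\phi)$ and the elements from Lemma~\ref{lem:switch}.
  Put $(w_1,\dots,w_4)=(u,v,u^{-1},v^{-1})$.
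  Let $\gamma_{x,j}=g_x$ for odd $j$, and $\gamma_{x,j}=g_x^{-1}$ for even $j$.
  Let $W$ be the right vector space of all arrays $(f_{j,i})$ over $D$, with $j\in[4]$ and $0\leq i\leq h$, such that
  \[
    f_{j,h} \ = \ w_j\,f_{j+1,0} \qquad\text{for all } j \text{ modulo } 4 \enspace .
  \]
  It has dimension $4h$.
  To the element $(x,j)$ we assign the linear form $f\mapsto\sum_i(-\gamma_{x,j})^if_{j,i}$ on $W$.
  These forms lie in a left vector space over $D$, and their matroid is algebraic by Lemma~\ref{lem:frobenius}.

  The $4h$ forms indexed by $X\times[4]$ are dependent if and only if they vanish at a common non-zero $f\in W$.
  For fixed $j$ their coefficients form an $h{\times}(h{+}1)$ Vandermonde matrix with distinct nodes in a commutative subfield of $D$.
  Its kernel over $D$ is spanned by the coefficient vector of the monic polynomial $\prod_{x\in X}(z+\gamma_{x,j})$.
  So a common zero is determined by the four values $f_{j,h}$, subject to
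  \[
    f_{j,0} \ = \ \Bigl(\prod_{x\in X}\gamma_{x,j}\Bigr)f_{j,h} \ = \ \Bigl(\prod_{x\in X}\gamma_{x,j}\Bigr)w_j\,f_{j+1,0} \enspace .
  \]
  This cyclic system has a non-zero solution if and only if
  \[
    g_X\,u\,g_X^{-1}\,v\,g_X\,u^{-1}g_X^{-1}\,v^{-1} \ = \ 1 \enspace ,
  \]
  which is equivalent to $X\in\cS$.
\end{proof}

\begin{theorem}\label{thm:algebraic}
  Let $p$ be a prime, $n\geq8$ and $m=\lfloor n/4\rfloor$.
  The number $a_p(n)$ of matroids on $[n]$ which are algebraic over $\FF_p$ satisfies $\log a_p(n)\geq\binom m{\lfloor m/2\rfloor}$.
  Consequently,
  \[
    \tfrac14n-\tfrac12\log n-O(1) \ \leq \ \log\log a_p(n) \ \leq \ n \enspace ,
  \]
  and the proportion of these matroids which are representable over some field tends to zero.
\end{theorem}
\begin{proof}
  Apply Proposition~\ref{prop:pattern} with $h=\lfloor m/2\rfloor$ and add $n-4m$ loops.
  Distinct families $\cS$ give distinct matroids.
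  The upper bound counts all set systems on $[n]$, and the last claim follows from \cite{Nelson}.
\end{proof}

\begin{remark}
  The matroids in Proposition~\ref{prop:pattern} are also \emph{multilinear} over $\FF_p$, that is, a multiple of the rank function comes from an arrangement of subspaces.
  Indeed, $K(\phi)$ has finite dimension over $Z=\FF_p(\phi^k)$, which gives such an arrangement over $Z$.
  Specializing $\phi^k$ to a suitable element of a finite field preserves its finitely many ranks, and then we restrict scalars to $\FF_p$.
  So the lower bound of Theorem~\ref{thm:algebraic} holds for multilinear matroids, too.
\end{remark}

\section{Concluding remarks and open questions}
\noindent
Theorem~\ref{thm:skew} and Example~\ref{ex:vamos} leave two values of $\delta$ undecided.
Also, our proof treats only vertex splits, whereas \eqref{eq:compatible} makes sense for all the split matroids of \cite{JS}.

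\begin{question}
  Is $M(\cS)$ skew-linear for every $3$-separated family $\cS$?
  Is every connected split matroid skew-linear if its splits satisfy \eqref{eq:compatible} with a sufficiently large constant margin?
\end{question}

The proof of Lemma~\ref{lem:round} relies on inner products, so it is confined to characteristic zero.
In Proposition~\ref{prop:pattern}, on the other hand, the ground set consists of four copies of $[m]$ because $g_X$ occurs four times in the commutator.
This is the source of the constant $1/4$.

\begin{question}
  Does $\log\log a_p(n)=(1-o(1))\,n$ hold?
\end{question}

Finally, Theorem~\ref{thm:ingleton} shows that Ingleton's inequality lowers the logarithm of the number of matroids by at most a factor $4+o(1)$.

\begin{question}
  Is $\log i(n)$ asymptotic to the logarithm of the number of all matroids on $[n]$?
\end{question}

\end{document}
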